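\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}

\newcommand{\olx}{\overline{x}}
\newcommand{\oly}{\overline{y}}
\newcommand{\olz}{\overline{z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\per}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{Solution and classification of the 23 finite group quarter plane models with interacting boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twenty-three models of short-step walks in the quarter plane have a finite group, and all of them have D-finite generating functions. Beaton, Owczarek and Rechnitzer asked what happens to the generating function of walks returning to the origin when visits to the two boundaries carry weights $a$ and $b$. Here we answer this for all 23 models and all positive real weights. The generating function is always D-algebraic: it is a M\"obius transform, with algebraic coefficients, either of an elliptic period or of the exponential of the integral of one. We determine exactly when it is D-finite and exactly when it is algebraic. This proves the two conjectures of those authors on non-D-finiteness, except for one model where the first is false, and answers their question on double Kreweras and Gessel walks.
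\end{abstract}

\section{Introduction}

Walks with short steps in the quarter plane are a standard test of how the combinatorics of a model determines the nature of its generating function. There are 79 essentially different models, and 23 of them have a finite group \cite{BMM}. These 23 have D-finite generating functions. Four are algebraic and the others are not \cite{BCHKP,BK,BMM}.

Motivated by polymer adsorption, Beaton, Owczarek and Rechnitzer \cite{BOR} added a weight $a$ for each visit to the horizontal boundary and a weight $b$ for each visit to the vertical boundary. For general $(a,b)$ they solved Models 1--4 and 17, while Model 22 had been solved in \cite{TOR}. They also solved Models 5--16 when $b=1$ and Models 18--20 when $a=b$, and closed with three conjectures and a question. Beaton, Owczarek and Xu \cite{BOX} proved the third conjecture by solving the two Kreweras models; see also \cite{BKV} and the thesis \cite{Xu}.\footnote{We have not been able to consult the full text of \cite{Xu}. Our account of earlier results follows \cite{BOR,BOX,Bonnet}.} Recently Bonnet \cite{Bonnet} classified the interacting models of genus zero, whose groups are infinite.

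To our knowledge, this leaves 15 of the 23 models unsolved at general weights, and leaves Conjectures 1 and 2 and Question 4 of \cite{BOR} open. In this paper we solve the remaining models and classify all 23. The classification holds at every point $(a,b)$ with $a,b>0$, and not only for generic weights.

\subsection{The model}

Let $\mathcal S\subseteq\{-1,0,1\}^2\setminus\{(0,0)\}$ be a step set, and let $S(x,y)=\sum_{(i,j)\in\mathcal S}x^iy^j$. We consider walks with steps in $\mathcal S$ that start at the origin and stay in the non-negative quadrant. Each step has weight $t$. It gains a factor $a$ if it ends on the line $y=0$ and a factor $b$ if it ends on the line $x=0$. Let $Q(x,y)$ be the sum of the weights of all walks, with $x^ky^\ell$ marking the endpoint $(k,\ell)$. As in \cite{BOR}, the object of study is
\[
G=G(t;a,b)=Q(0,0).
\]
Throughout, $a$ and $b$ are positive real numbers. Choosing them transcendental, or algebraically independent, gives the corresponding statements for indeterminate weights. We write $\olx=1/x$ and $\oly=1/y$.

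\subsection{Main results}

A function of $t$ is \emph{D-finite} if it satisfies a non-trivial linear differential equation over $\C(t)$, and \emph{D-algebraic} if it satisfies a non-trivial polynomial one. Let $\K$ be the field of algebraic functions of $t$. By a \emph{M\"obius map} we mean a non-constant fractional linear map with coefficients in $\K$.

For each of the 23 models the equation $tS(x,y)=1$ defines a curve $E$ of genus one \cite{FIM,Raschel}. A \emph{period} is a function $\frac1{2\pi i}\oint\eta$, where $\eta$ is a rational differential on $E$ with coefficients in $\K$ and the contour is closed. Periods are D-finite, since they satisfy Picard--Fuchs equations.

\begin{thm}\label{thm main}
For each of the 23 models and all $a,b>0$ there are a M\"obius map $M$ and a period $\Omega$ such that
\[
G=M(\Omega)\qquad\text{or}\qquad G=M\Big(\exp\int\Omega\,dt\Big).
\]
In particular $G$ is D-algebraic. It is D-finite, or algebraic, exactly in the cases listed in Table~\ref{tab main}.
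\end{thm}

\begin{proof}
For Models 19 and 20, $G$ is algebraic for all weights by \cite[Theorem 2 and Corollary 3]{BOX}. For Model 18 at $a=b=1$, it is the constant term of a rational function \cite{BMM}, and so a period up to an algebraic term, and it is transcendental \cite{BCHKP}. When $G$ is algebraic we may take $\Omega=0$. All other cases are treated in Sections~\ref{sec sym}--\ref{sec 23}. Finally, D-algebraic functions form a field that is closed under $f\mapsto\exp\int f$.
\end{proof}

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|}
\hline
Model & $S(x,y)$, with $s=x+\olx$ & D-finite & Algebraic\\
\hline\hline
1 & $s+y+\oly$ & $a=1$ or $b=1$ & never\\
2 & $s(y+\oly)$ & always & never\\
3 & $(s+1)(y+\oly)$ & always & never\\
4 & $(s+1)(y+\oly)+s$ & $a=1$ or $b=1$ & never\\
\hline
5, 7, 9 & $sy+\oly$,\ \ $(s+1)y+\oly$,\ \ $(s+1)y+s\oly$ & $b=1$ & never\\
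11, 13, 15 & $y+(s+1)\oly$,\ \ $sy+(s+1)\oly$,\ \ $y+s\oly$ & $b=1$ & never\\
$6,8,\dots,16$ & the preceding odd model plus $s$ & $b=1$ & never\\
\hline
17 & $y+\olx+x\oly$ & $a=1$ or $b=1$ & never\\
18 & $s+y+\oly+x\oly+\olx y$ & $a=1$ or $b=1$ & never\\
19, 20 & $\olx+\oly+xy$,\ \ $x+y+\olx\,\oly$ & always & always\\
21 & $s+y+\oly+xy+\olx\,\oly$ & $a=1$ or $b=1$ & $a=b=1$\\
\hline
22 & $s+x\oly+\olx y$ & $a=1$ or $b=1$ & never\\
23 & $s+xy+\olx\,\oly$ & $a=1$ or $b=1$ & $b=1$\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions on $a,b>0$ for $G(t;a,b)$ to be D-finite or algebraic. The models are numbered as in \cite{BOR}.}
\label{tab main}
\end{table}

We now compare the table with earlier work, group by group.

\subsubsection{Vertically and horizontally symmetric --- $D_2$ groups}
Conjecture 1 of \cite{BOR} states that $G(t;a,a)$ and $G(t;a,b)$ are not D-finite for Models 1, 3, 4, 17, 18 and 22. Theorem~\ref{thm main} proves this for five of the six models and disproves it for Model 3. The exception has an elementary explanation. A walk of Model 3 is a Motzkin path paired with an independent Dyck path, so the Hadamard product argument given in \cite{BOR} for Model 2 applies to it too.

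\subsubsection{Horizontally symmetric --- $D_2$ groups}
For Models 5--16 with $b\ne1$, no solution was found or guessed in \cite{BOR}. These models require the exponential form of Theorem~\ref{thm main}. The corresponding rows of the table prove Conjecture 2 of \cite{BOR}.

\subsubsection{$D_3$ and $D_4$ groups}
We solve Model 18 for $a\neq b$, and Models 21 and 23 for all weights. This confirms each D-finite or algebraic entry that was guessed for these models in \cite{BOR}. Question 4 there asks whether $G(t;a,1)$ and $G(t;1,b)$ for Model 21, and $G(t;1,b)$ for Model 23, are D-finite but not algebraic. They are.

\medskip
Several of our tools come from earlier work. The reduction to a boundary value problem, the norm $N$ below, and the use of a rational particular solution when $N\neq1$ are due to Fayolle, Iasnogorodski and Malyshev \cite[Chapters 4 and 5]{FIM}. Conformal gluing was applied to the enumeration problem in \cite{Raschel}, and invariants and decoupling in \cite{BBMR}. Bonnet \cite{Bonnet} studies decoupling equations of the kind we solve, in genus zero. Lemma~\ref{lem log} is a version of the Picard--Lefschetz formula, and Lemma~\ref{lem mob} is in the spirit of \cite{HS,Singer}.

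Section~\ref{sec fe} sets out the method. Models 2--16 are solved in Section~\ref{sec sym}, and Models 1, 17 and 22 in Section~\ref{sec 11722}. Sections~\ref{sec 18}, \ref{sec 21} and \ref{sec 23} deal with Models 18, 21 and 23. We close with a discussion in Section~\ref{sec disc}.

\section{The general functional equation}\label{sec fe}

Let $K=1-tS$, $A_j(x)=[y^j]S$, $B_j(y)=[x^j]S$ and $\epsilon=[\olx\,\oly]S$. Write $F(x)=Q(x,0)$ and $H(y)=Q(0,y)$, and set
\begin{gather*}
\alpha=1-\frac1a,\qquad \beta=1-\frac1b,\qquad \kappa=\frac1{ab}-\alpha\beta G,\\
u=tA_{-1}(x)\oly,\qquad v=tB_{-1}(y)\olx,\qquad n=t\olx\,\oly,\qquad \gamma_1=\alpha-u,\qquad\gamma_2=\beta-v.
\end{gather*}
Note that $\alpha,\beta<1$, and that $\kappa\neq0$ because $G$ is not constant. In this notation, Theorem 6 of \cite{BOR} states that $KQ=\gamma_1F+\gamma_2H+\kappa+\epsilon nG$. For small $t$ the series converge when $|x|,|y|\le1$. At such points of $E$ we therefore have
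\begin{equation}\label{eqn fe}
\gamma_1F(x)+\gamma_2H(y)+\kappa+\epsilon nG=0.
\end{equation}

In what follows $r>0$ is small in terms of $a$ and $b$, and $t$ is small in terms of $r$. Functions of $t$ are regarded as germs at a generic small positive value. We write $f\equiv g$ when $f-g\in\K$.

\subsection{Gluing two discs}\label{sec glue}

We use \eqref{eqn fe} on an annulus $\cA\subset E$. This annulus is the overlap of two discs $D_x$ and $D_y$ that cover a Riemann sphere $\Sigma$, with $F$ holomorphic on $D_x$ and $H$ holomorphic on $D_y$. There are two constructions.

\begin{itemize}
\item If $\epsilon=1$, take $D_x=\{|x|<r\}$ and $D_y=\{|y|<r\}$. On their product the equation of $E$ reads $xy=t(1+O(r))$. So $\cA=E\cap(D_x\times D_y)$ is an annulus that projects bijectively onto the outer part of each disc. Gluing the discs along $\cA$ gives $\Sigma$. On $\cA$ we have $u,v=1+O(r)$. Let $\cC$ be the circle $|x|=\sqrt t$.

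\item For Models 1, 17, 18 and 22 we will give a function $w$ on $E$. Then $\Sigma$ is the $w$-sphere, $D_x=\{|w|<2r\}$ and $D_y=\{|w|>r/2\}\cup\{\infty\}$. There are branches $x(w)$ on $D_x$ and $y(w)$ on $D_y$, holomorphic and of size $O(t)$, which together parametrise $\cA$. The only zero of $y(w)$ is a simple one at $\infty$. On $\cA$ we have $u=O(r)$ and $v=1+O(r)$. Let $\cC$ be the circle $|w|=r$.
\end{itemize}

Orient $\cC$ anticlockwise and write $\per\eta=\frac1{2\pi i}\oint_\cC\eta$. The curve $\cC$ cuts $\Sigma$ into an $x$-side and a $y$-side. If $\eta$ is meromorphic on $D_x$, then $\per\eta$ is the sum of its residues on the $x$-side. If $\eta$ is meromorphic on $D_y$, then $\per\eta$ is minus the sum of its residues on the $y$-side. We move $\cC$ slightly whenever it meets a pole.

In both constructions $x\,\partial_xK=1+O(r)$ on $\cC$, and $y$ describes approximately a circle about $0$. So the holomorphic differential $dy/(xy\,\partial_xK)$ has non-zero integral over $\cC$. Hence $\cC$ is non-zero in $H_1(E)$.

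Suppose that $g$ has a holomorphic logarithm on $\cA$. Splitting $\log g$ by Cauchy's formula gives $g=\Phi/\Psi$, with $\Phi$ and $\Psi$ holomorphic and non-vanishing on $D_x$ and $D_y$ respectively. For a rational function $W$ on $\Sigma$, the residue theorem gives
\begin{equation}\label{eqn prod}
\exp\per{\log g\;d\log W}=\prod_{P\text{ on the $x$-side}}\Phi(P)^{\ord_PW}\prod_{P\text{ on the $y$-side}}\Psi(P)^{\ord_PW}.
\end{equation}

\subsection{Summing over the group}

The group $\Gamma$ of the walk is generated by the involutions $\iota_1$ and $\iota_2$ of $E$ that fix $x$ and $y$ respectively. Give both the sign $-1$, and put
\[
\Alt f=\sum_{\sigma\in\Gamma}\sgn(\sigma)\,\sigma f,\qquad N(g)=\prod_{\sigma\in\Gamma}(\sigma g)^{\sgn\sigma}.
\]
Each $\iota_j$ has a rational quotient, so it acts as $-1$ on $H_1(E)$. Integrals over homologous contours differ by residues, and these lie in $\K$. So every rational differential over $\K$ satisfies
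\begin{equation}\label{eqn avg}
\per\eta\equiv\frac1{|\Gamma|}\per{\Alt\eta}.
\end{equation}

For each model we will give a $\Gamma$-invariant function $w$ of degree $|\Gamma|$, and a function $z$ with $\sigma z=\sgn(\sigma)z$. They satisfy $z^2=q(w)$, where $q\in\C[t,w]$ is a squarefree cubic or quartic in $w$. We treat a cubic as a quartic with a root at $\infty$. Then $\Alt\eta=R(w)\,dw/z$ for some $R\in\K(w)$.

Now let $g$ be a rational function on $E$ with a holomorphic logarithm on $\cA$, and let $W\in\K(w)$. With $\partial_t$ taken at fixed $w$, put
\[
\eta(g,W)=\partial_t\log g\;d\log W-\partial_t\log W\;d\log g.
\]
Differentiating under the integral, integrating by parts and applying \eqref{eqn avg}, we get
\begin{equation}\label{eqn reg}
\frac{d}{dt}\per{\log g\;d\log W}=\per{\eta(g,W)}\equiv\frac1{|\Gamma|}\per{\eta(N(g),W)}.
\end{equation}
In particular the left-hand side is a period.

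\subsection{Logarithmic periods}

In this subsection $w$ and $z$ may be any non-constant functions on $E$ with $z^2=q(w)$ and $q$ as above. Call $t_0\in\C$ a \emph{node} if, at $t=t_0$, the quartic $q$ has one double root $w_0\in\C$ and two simple roots. Let $\xi_1(t)$ and $\xi_2(t)$ be the roots that tend to $w_0$. Let $\tau$ be a root of $t-t_0$, of high enough order that all algebraic functions in use are single-valued in $\tau$.

A \emph{unit} is a function of $(w,\tau)$ that is holomorphic and non-zero at $(w_0,0)$. We write $\per\eta_0$ for $\frac1{2\pi i}\oint\eta$, taken over a lift of a small fixed circle about $w_0$. A period is \emph{logarithmic}, with coefficient $h$, if some analytic continuation of it has the form
\[
\lambda\,h(\tau)\log\tau+h_0(\tau),
\]
where $\lambda\in\C^*$, and $h\ne0$ and $h_0$ are holomorphic on a punctured disc.

\begin{lem}\label{lem log}
Let $\eta=R(w)\,dw/z$ with $R\in\K(w)$, and let $t_0$ be a node. Suppose that each pole of $R$ that tends to $w_0$ is $\xi_1+O(\xi_1-\xi_2)$. If $h=\per\eta_0$ is not identically zero, then $\per\eta$ is logarithmic with coefficient $h$.
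\end{lem}

\begin{proof}
Let $E'$ be the curve $z^2=q(w)$, and let $\mathcal V\subset E'$ be the lifted circle. Define a second cycle $\mathcal V'$ as follows. It goes once around $\xi_1$, travels to one of the two distant roots, goes once around that root, and returns by the same route on the other sheet. Then $\mathcal V$ and $\mathcal V'$ form a basis of $H_1(E')$.

Take a large constant $L$ and a small constant $\rho$. The part of $\mathcal V'$ in $|w-\xi_1|\le L|\xi_2-\xi_1|$ can be kept fixed in the coordinate $(w-\xi_1)/(\xi_2-\xi_1)$. The part in $|w-\xi_1|\ge\rho$ can be kept fixed in the coordinate $w-\xi_1$. We choose both to avoid the limiting positions of the poles and branch points, so that they contribute single-valued functions of $\tau$.

The annulus between these two regions contains no pole or branch point. There $\eta$ is $h\,dw/(w-\xi_1)$ plus the differential of a Laurent series. The two crossings of the annulus contribute equally, because $\eta$ changes sign with $z$. Hence $\oint_{\mathcal V'}\eta$ equals $\pm2h\log(\xi_2-\xi_1)$ plus a single-valued function of $\tau$.

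The map $E\to E'$ is injective on $H_1$, as both curves have genus one. So $\cC$ is non-zero in $H_1(E')$. The cross-ratio of the roots of $q$ degenerates at $t_0$, so it is not constant. The monodromy of $E'$, on any finite cover of the $t$-line, therefore has finite index in $\mathrm{SL}_2(\mathbb Z)$ and preserves no line. So $\cC$ can be continued to a cycle $j\mathcal V+j'\mathcal V'$ with $j'\neq0$, up to small loops around poles. The integrals over $\mathcal V$ and over these loops are single-valued in $\tau$.
\end{proof}

To check that $h\ne0$ we use the following estimate. Let $U$ be a unit. Let $P(w)$ be monic of degree $j\le2$, with each zero within $o(\xi_1-\xi_2)$ of $\xi_1$ or $\xi_2$. Then, as $t\to t_0$,
\begin{equation}\label{eqn est}
\left|\per{\frac{z\,U\,dw}{P(w)}}_0\right|\asymp|\xi_1-\xi_2|^{2-j}.
\end{equation}
To see this, put $\varepsilon=(\xi_1-\xi_2)/2$ and $\hat w=w-(\xi_1+\xi_2)/2$. On the circle, and up to a unit, $z/P$ equals
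\[
\hat w-\frac{\varepsilon^2}{2\hat w}+O(\varepsilon^4),\qquad 1\pm\frac{\varepsilon}{\hat w}+o(\varepsilon),\qquad \frac1{\hat w}+o(1)
\]
for $j=0,1,2$ respectively.

\begin{lem}\label{lem mob}
Let $\Omega$ be a logarithmic period with coefficient $h$, and let $M$ be a M\"obius map.
\begin{enumerate}
\item[(i)] $M(\Omega)$ is transcendental, and it is D-finite if and only if $M$ is affine.
\item[(ii)] If $h=dI/dt$ with $I$ single-valued in $\tau$, then $M(\exp\int\Omega\,dt)$ is not D-finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be $\Omega$ or $\exp\int\Omega\,dt$, continued to the punctured disc. One turn around $\tau=0$ fixes the coefficients of $M$ and replaces $Z$ by $A(Z)$. In case (i), $A(X)=X+2\pi i\lambda h$. In case (ii), $A(X)=\chi X$, where $\chi$ is a non-zero constant times $e^{2\pi i\lambda I}$ and so is not constant. The coefficients of $A$ are single-valued. The branches $A^j(Z)$ are distinct, so $M(Z)$ is transcendental.

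Suppose that $M(Z)$ is D-finite. Its branches span a finite-dimensional space, so there is a non-trivial relation $\sum_jc_jM(A^jZ)=0$ with $c_j\in\C$. Turning repeatedly around $\tau=0$ shows that the rational function $\sum_jc_jM(A^jX)$ vanishes at every $X=A^i(Z)$. It is therefore identically zero.

If the pole of $M$ is not fixed by $A$, then the terms of this sum have distinct poles, which is impossible. So the pole of $M$ is fixed by $A$. In case (i) this means that $M$ is affine; conversely, an affine image of $\Omega$ is D-finite. In case (ii) it means that $M$ is affine in $X$ or in $1/X$. The relation then gives $\sum_jc_j\chi^{\pm j}=0$, which would make $\chi$ constant.
\end{proof}

\section{Models 2 to 16}\label{sec sym}

Reversing a walk that returns to the origin preserves its weight. So Models 5, 6, 7, 8, 13 and 14 have the same $G$ as Models 15, 16, 11, 12, 9 and 10 respectively. The remaining models have $\epsilon=1$ and
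\[
A_{-1}=w:=x+\olx+d,\qquad A_0=e_0(x+\olx),\qquad A_1=e_1w+\delta,
\]
with the parameters in Table~\ref{tab nodes}.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}
\hline
Model & $(d,e_0,e_1,\delta)$ & $(x_0,\ 1/t_0,\ v_0)$\\
\hline\hline
2 & $(0,0,1,0)$ & $(1,\ 4,\ 1/2)$\\
3 & $(1,0,1,0)$ & $(1,\ 6,\ 1/3)$\\
4 & $(1,1,1,0)$ & $(1,\ 8,\ 3/8)$\\
\hline
9 & $(0,0,1,1)$ & $(1,\ 2\sqrt6,\ 5/12)$ and $(-1,\ 2\sqrt2,\ 3/4)$\\
10 & $(0,1,1,1)$ & $(1,\ 2\pm2\sqrt6,\ 2/5\pm\sqrt6/60)$\\
11 & $(1,0,0,1)$ & $(1,\ 2\sqrt3,\ 1/6)$ and $(-1,\ 2i,\ 1/2)$\\
12 & $(1,1,0,1)$ & $(1,\ 2\pm2\sqrt3,\ \pm\sqrt3/6)$\\
15 & $(0,0,0,1)$ & $(1,\ 2\sqrt2,\ 1/4)$\\
16 & $(0,1,0,1)$ & $(1,\ 2\pm2\sqrt2,\ \pm\sqrt2/4)$\\
\hline
\end{tabular}
\caption{Parameters, and data at some critical points $(x_0,y_0)$ of $S$. Here $1/t_0=S(x_0,y_0)$, and $v_0$ is the value of $v$ at $(x_0,y_0,t_0)$.}
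\label{tab nodes}
\end{table}

Put $c=1+tde_0$, $m(y)=1+e_0y+e_1y^2$ and $u'=\iota_1u=tA_1y$. Then $v=m(y)n$, and the equation of $E$ is $u+u'=c-te_0w$. It follows that
\begin{equation}\label{eqn ids}
u=\frac{c-t\delta y}{m(y)},\qquad uv=cn-t^2\delta\olx,\qquad A_1v=\delta n+(te_0\delta+e_1c)\olx.
\end{equation}
So $u$, $w=uy/t$ and $u'$ are holomorphic on $D_y$, and $\gamma_1$ does not vanish there. The function $w$ is a coordinate on $\Sigma$, with its pole at $x=0$ and its zero at $y=0$. We also set
\begin{gather*}
z=(u-u')(\olx-x),\qquad q=\big((w-d)^2-4\big)\Delta,\qquad\Delta=(c-te_0w)^2-4t^2wA_1,\\
p(w)=(\alpha-u)(\alpha-u')=\alpha(\alpha-c)+(\alpha te_0+t^2\delta)w+t^2e_1w^2.
\end{gather*}

Consider one of the critical points in Table~\ref{tab nodes}, and let $w_0=\xi_1=d+2x_0$. At that point $u=u'\ne0$, $\Delta=0$ and $\partial_w\Delta=-4x_0uv_0\neq0$. Also $\Delta(w_0)=(1-tS(x_0,y_0))(1-tS(x_0,-y_0))$ has a simple zero at $t_0$. So $\Delta$ has a root $\xi_2$ with $|\xi_2-\xi_1|\asymp|t-t_0|$. Except in Model 2, $\Delta(d-2x_0)\ne0$ at $t_0$, and so $t_0$ is a node.

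Since $4p=(2\alpha-c+te_0w)^2-\Delta$, we also have:
\begin{equation}\label{eqn nearp}
\text{at most one zero of $p$ tends to $w_0$, and any such zero is $\xi_2+O\big((t-t_0)^2\big)$.}
\end{equation}

\subsection{Models 2, 3 \& 4}

Here $\delta=0$. By \eqref{eqn ids} we have $cn=(\alpha-\gamma_1)(\beta-\gamma_2)$, and $v=V\olx$ with $V=c/w$. So $\gamma_2$ is holomorphic and non-zero on $D_x$. Dividing \eqref{eqn fe} by $\gamma_1\gamma_2$ gives
\[
\frac{F-\beta G/c}{\gamma_2}+\frac{H-\alpha G/c}{\gamma_1}+\frac Gc+\frac{\kappa+\alpha\beta G/c}{\gamma_1\gamma_2}=0.
\]
The first term equals $-G/c$ at $x=0$, and the second equals $-G/c$ at $y=0$. Integrating against $-dw/w$ and solving for $G$, we obtain
\begin{equation}\label{eqn 234}
G=\frac{c\,\Omega}{ab\,\big(1+\alpha\beta(c-1)\Omega\big)},\qquad\text{where }\Omega=-\per{\frac{dw}{w\gamma_1\gamma_2}}.
\end{equation}
We have
\[
\Alt\frac1{\gamma_1\gamma_2}=\frac{Vz}{p\tilde p},\qquad\tilde p=(\beta-V)^2-\beta V(w-w_0).
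\]
At most one zero of $\tilde p$ tends to $w_0$, and any such zero is $\xi_1+O((t-t_0)^2)$. By \eqref{eqn avg}, \eqref{eqn est}, \eqref{eqn nearp} and Lemma~\ref{lem log}, $\Omega$ is logarithmic for Models 3 and 4.

For Model 2 the functions $q$, $p$ and $\tilde p$ are even in $w$, and we use $(w^2,wz)$ in place of $(w,z)$. The branch points become $0$, $4$, $1/(4t^2)$ and $\infty$. Now $t_0=1/4$ is a node, and the same argument applies.

The map in \eqref{eqn 234} is affine exactly when $\alpha\beta(c-1)=0$. Since $c=1$ for Models 2 and 3, and $c=1+t$ for Model 4, Lemma~\ref{lem mob}(i) gives these rows of Table~\ref{tab main}.

\subsection{Models 5 to 16 with $b=1$}

From now on $\delta=1$. When $\beta=0$, equation \eqref{eqn fe} can be written as
\[
xF-\frac{t\,(m(y)H-G)}{y\gamma_1}+\frac{x}{a\gamma_1}=0.
\]
The middle term is holomorphic on $D_y$, and $\per{xF\,dw}=-G$. Hence $aG=\per{x\,dw/\gamma_1}$, which recovers the D-finiteness proved in \cite{BOR}. Since $\Alt(x/\gamma_1)=-z/p$, this period is logarithmic by \eqref{eqn est}, \eqref{eqn nearp} and Lemma~\ref{lem log}. So $G$ is transcendental for every $a$.

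\subsection{Models 5 to 16 with $b\ne1$}

Multiply \eqref{eqn fe} by $\alpha-u'=\alpha-c+te_0w+u$, and note that $u'n=t^2A_1\olx$. By \eqref{eqn ids},
\[
\beta u=u\gamma_2+cn-t^2\olx,\qquad n=\beta A_1-(te_0+e_1c)\olx-A_1\gamma_2.
\]
Use the first relation on the term $\kappa u$, and then the second to remove $n$. With $L=\alpha G+c\kappa/\beta$, the result is $\tilde F=\gamma_2\tilde H$, where
\begin{align*}
\tilde F&=pF-t^2GA_1\olx+\kappa\Big(\alpha-c+te_0w-\frac{t^2\olx}{\beta}\Big)+L\big(\beta A_1-(te_0+e_1c)\olx\big),\\
\tilde H&=LA_1-(\alpha-u')H-\frac{\kappa u}{\beta}.
\end{align*}
On $D_x$ the only possible pole of $\tilde F$ is at $x=0$. It is at most simple, because the terms in $\olx^2$ cancel. The function $\tilde H$ is holomorphic on $D_y$ and vanishes at $y=0$. Factorising $1/\gamma_2=\Phi/\Psi$ and applying Liouville's theorem, we find
\begin{equation}\label{eqn liou}
\Phi\tilde F=\Psi\tilde H=Cw
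\end{equation}
for some $C=C(t)$.

We claim that $C\neq0$. If $e_1=1$, then $\tilde H\to w/(ab\beta)$ as $t\to0$ with $w$ fixed. If $e_1=0$, then the coefficient of $\olx$ in $\tilde F$ is $-t\kappa\,(t+e_0(c-\beta))/\beta$, which is non-zero.

Let $w_1$ and $w_2$ be the zeros of $p$, with $w_2=\infty$ if $e_1=0$. They are distinct, since the discriminant of $p$ is a monic quartic in $t$. We divide \eqref{eqn liou} by $w$ and evaluate at $w_1$ and $w_2$.
\begin{itemize}
\item If $\alpha\ne0$, a finite zero $w_j$ has size at least of order $1/t$, so it lies on the $x$-side. The term $pF$ vanishes there.
\item If $w_2=\infty$, the value of $\tilde F/w$ there is the coefficient of $\olx$ computed above.
\item If $\alpha=0$, then $p=t^2wA_1$ and its finite zeros lie on the $y$-side. The term $u'H/w$ equals $t^2G/c$ at $w=0$, and it vanishes where $A_1=0$.
\end{itemize}
In every case $C/\Phi(w_j)$ or $C/\Psi(w_j)$, according to the side, lies in $\K+\K G$. Let $W\in\K(w)$ have a simple zero at $w_1$, a simple pole at $w_2$, and no others. By \eqref{eqn prod},
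\begin{equation}\label{eqn 516}
e^\Lambda\text{ is a ratio of two elements of }\K+\K G,\qquad\text{where }\Lambda=\per{\log\gamma_2\;d\log W}.
\end{equation}

We show below that the period $\Lambda'$ satisfies the hypothesis of Lemma~\ref{lem mob}(ii). Then $e^\Lambda\notin\K$, so the ratio in \eqref{eqn 516} really depends on $G$. Thus $G=M(e^\Lambda)$ for a M\"obius map $M$, and $G$ is not D-finite.

As an example, for Models 5 and 15 with $a=1$ the solution reads
\[
1+(b-1)G=\exp\left(-[w^0]\log\Big(\tfrac14\big(1+\sqrt{1-4t^2w}\big)\big(1+\sqrt{1-4/w^2}\big)-\beta\Big)\right).
\]
This gives $G=1+(b^2+b^3)t^4+\cdots$, in agreement with the two walks of length four.

\subsubsection{The period $\Lambda'$ is logarithmic}

Let $N=N(\gamma_2)$ and $I(t)=\per{\log N\;d\log W}_0$. By \eqref{eqn reg} we must apply Lemma~\ref{lem log} to $\eta(N,W)$, and for this differential $h=I'$. So we need a node where the condition on the poles holds and $I$ is not constant.

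Write $v=V\olx$, where $V=u/w+te_0+e_1u'/A_1$. Then $V-\iota_1V=(u-u')/(wA_1)$, which gives
\[
N-1=-\frac{\beta z}{wA_1\,(\iota_1\gamma_2)(\iota_2\gamma_2)}.
\]
Unless we are in Model 15 with $\beta=1/4$, Table~\ref{tab nodes} contains a node with $v_0\ne\beta$. The denominator above does not vanish at that node. As $\log N$ is odd in $z$, it equals $z$ times a unit. The only poles that can approach $w_0$ are then at $\xi_1$, $\xi_2$ and the zero described in \eqref{eqn nearp}.

Moreover $d\log W=\pm\sqrt{\operatorname{disc}p}\;dw/p$. So \eqref{eqn est}, with $j\le1$, shows that $I$ is not identically zero and that it tends to $0$ at $t_0$. Hence $I$ is not constant.

\subsubsection{Model 15 with $\beta=1/4$}

Put $U=u-u'$ and $X=(\olx-x)/w$, so that $4\gamma_2=1-(1+U)(1+X)$. We use the variables $s=U^2=1-4t^2w$ and $T=64t^4$. Then
\[
X^2=1-\frac{T}{(1-s)^2},\qquad d\log W=\frac{ds}{s-(2\alpha-1)^2},\qquad N=\prod_{j,k=\pm1}\big(jU+k(1+jU)X\big)^{jk}.
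\]
The node is at $s=0$ and $T=1$.

Along a zero or pole of $N$ that tends to the node we have $U^2/X^2\to1$. This says that $(\xi_2-w)/(w-\xi_1)\to2$, so the condition on the poles holds. At $T=1$ we have $X=\pm iU\sqrt{2-s}/(1-s)$. So $N$ has a finite non-zero limit as $s\to0$, and $\log N$ is single-valued on a small circle. Thus $I$ is holomorphic at $T=1$.

Now
\[
\partial_X\log N=2U\sum_{j=\pm1}\frac{1+jU}{U^2-(1+jU)^2X^2},\qquad \partial_TX=-\frac1{2X(1-s)^2}.
\]
At $T=1$ these give
\[
\partial_T\log N=\pm\frac{i\,(6-4s)}{s\,(9-4s)\sqrt{2-s}}=\pm\frac{i\sqrt2}{3}\Big(\frac1s+\frac1{36}+O(s)\Big).
\]
So $dI/dT\neq0$ at $T=1$. This follows from the term $1/s$ if $\alpha\neq1/2$, and from the term $1/36$ if $\alpha=1/2$. The proof for Models 5--16 is complete.

\section{Models 1, 17 \& 22}\label{sec 11722}

These models were solved in \cite{BOR,TOR}. We rederive the solutions in a form to which Lemma~\ref{lem log} applies. In each case there are rational functions $\phi(x)$ and $\psi(y)$ with
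\[
\gamma_1\phi=\gamma_2\psi=:1/\mu\quad\text{on }E.
\]

\paragraph{Model 1.} Take $w=t(y+\oly)=1-t(x+\olx)$, with the small roots $x(w)$ and $y(w)$. Let $\phi=\beta-t\olx$, $\psi=\alpha-t\oly$ and $z=t^2(\olx-x)(\oly-y)$. Then
\[
q=(w^2-4t^2)\big((1-w)^2-4t^2\big),\qquad
\Alt\mu=\frac{z}{(\alpha^2+t^2-\alpha w)\big(\beta^2+t^2-\beta(1-w)\big)}.
\]
The value $t_0=1/4$ is a node, with $\xi_1=2t$ and $\xi_2=1-2t$. The zeros of the denominator, when present, are $\xi_1+(\alpha-t)^2/\alpha$ and $\xi_2-(\beta-t)^2/\beta$. So \eqref{eqn est} applies.

\paragraph{Model 17.} The group permutes $m_1=ty$, $m_2=t\olx$ and $m_3=tx\oly$. These are the roots of $\chi(\lambda)=\lambda^3-\lambda^2+w\lambda-t^3$, which defines $w$. On $D_x$ we take the root $m_2=1+O(r)$, and on $D_y$ the root $m_1\sim t^3/w$. Let $z=\prod_{i<j}(m_i-m_j)$ and
\[
\phi=(\alpha-t\olx)(\beta-t\olx),\qquad\psi=(\alpha-m_2)(\alpha-m_3)=\alpha^2-\alpha(1-ty)+t^2\oly.
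\]
Then $\chi(\alpha)\chi(\beta)\mu=(\alpha-m_1)(\beta-m_1)(\beta-m_3)$. Only the monomial $m_1^2m_3$ survives alternation, so
\[
\Alt\mu=\pm\frac z{\chi(\alpha)\chi(\beta)},\qquad q=w^2-4w^3+18t^3w-4t^3-27t^6.
\]
Here $t_0=0$ is a node, with $w_0=0$. The factor $\chi(\alpha)$ is a unit if $\alpha\ne0$, and equals $-t^3$ otherwise. The same holds for $\chi(\beta)$.

\paragraph{Model 22.} Put $z_1=\olx$, $z_2=x\oly$ and $s_j=z_j+\olz_j$, so that $S=s_1+s_2$. The group acts by inverting and exchanging $z_1$ and $z_2$. Take
\begin{equation}\label{eqn D4}
\begin{gathered}
w=t^2s_1s_2=ts_1(1-ts_1)=t^2(y+\oly-2)+\frac y{(1+y)^2},\\
z=t^3(z_1-\olz_1)(z_2-\olz_2)(s_1-s_2),\qquad q=\big((w+4t^2)^2-4t^2\big)(1-4w).
\end{gathered}
\end{equation}
We use the branches with $t\olx=1+O(r)$ on $D_x$ and $y\sim t^2/w$ on $D_y$. The products of the four conjugates of $\gamma_1$ and of $\gamma_2$ are
\begin{equation}\label{eqn D4norm}
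\begin{aligned}
p&=\alpha^2w+(\alpha^2+t^2)(\alpha^2-\alpha+t^2),\\
\tilde p&=\beta^2(1-\beta)^2+t^2(1-2\beta)^2-\beta(1-\beta)w.
\end{aligned}
\end{equation}
Let $1/\mu=\gamma_1\gamma_2(\iota_2\gamma_1)(\iota_1\gamma_2)$, so that
\[
\phi=(\alpha-t\olx)\big(\beta^2-\beta+t\beta x+t(1-\beta)\olx\big),\qquad
\psi=\Big(\alpha^2-\frac\alpha{1+y}+t^2\oly\Big)\Big(\beta-\frac1{1+y}\Big).
\]
Then $p\tilde p\mu=(\alpha-t\olz_1)(\alpha-t\olz_2)(\beta^2-\beta+t\beta z_1+t(1-\beta)\olz_1)$. Alternation kills $z_1^iz_2^j$ when $ij=0$ or $|i|=|j|$. Hence $\Alt\mu=\pm(1-\beta)z/(p\tilde p)$. Again $t_0=0$ is a node with $w_0=0$, and each of $p$ and $\tilde p$ is a unit or a power of $t$.

\medskip
In all three models, Lemma~\ref{lem log} and \eqref{eqn est} show that $\per{\mu\,dw}$ is logarithmic. Equation \eqref{eqn fe} becomes
\[
F/\phi+H/\psi+\kappa\mu=0.
\]
The function $\phi$ does not vanish on $D_x$. On $D_y$ the function $\psi$ has a simple pole at $w=\infty$. It has no zero there if $\alpha=0$, and one simple zero $y_*$ otherwise. Above $y_*$ lies a point of $E$ with $\gamma_1=0$ and $x=O(t)$. At that point \eqref{eqn fe} reads $\gamma_2H(y_*)=-\kappa\ne0$, and so $H(y_*)\in\K\kappa$.

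Integrating against $dw$ now gives $G/\kappa\equiv\lambda\per{\mu\,dw}$ for some $\lambda\in\C^*$. By the definition of $\kappa$,
\begin{equation}\label{eqn kappa}
G=\frac{G/\kappa}{ab\,(1+\alpha\beta\,G/\kappa)}.
\end{equation}
Lemma~\ref{lem mob}(i) shows that $G$ is transcendental, and that it is D-finite exactly when $\alpha\beta=0$.

\section{Model 18}\label{sec 18}

\subsection{Notation shared with Model 21}\label{sec hex}

Let $(z_1,z_2,z_3)$ be $(x,\oly,\olx y)$ for Model 18 and $(x,y,\olx\,\oly)$ for Model 21. Then $z_1z_2z_3=1$ and $S=\sum_j(z_j+\olz_j)$, and $\Gamma$ permutes the $z_j$. Put
\[
w=t(z_1+z_2+z_3),\qquad m=w(1-w),\qquad T=1+2t.
\]
The $z_j$ are the roots of $t\lambda^3-w\lambda^2+(1-w)\lambda-t$, so
\begin{equation}\label{eqn hexw}
w=\frac{tz_j^3+z_j-t}{z_j(1+z_j)}.
\end{equation}
Let $z=t^2\sum(z_1\olz_3-z_3\olz_1)$, summed over cyclic permutations. The discriminant of the cubic gives
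\[
q=m^2+(12t+18t^2)m-4t-27t^4.
\]
At $t_0=-1/2$ we have $q=(m-\frac14)(m-\frac54)$. So $t_0$ is a node, with $w_0=1/2$.

Let $u_{ij}=t(z_i+\olz_j)$. The elementary symmetric functions of $u_{12},u_{23},u_{31}$ are $1$, $\frac12(2t+3t^2+m+z)$ and $t^2T$. It follows that $N_\alpha:=N(\alpha-u_{12})$ is given by $N_0=1$ and, for $\alpha\ne0$, by
\begin{equation}\label{eqn Na}
N_\alpha=\frac{c_\alpha+m+z}{c_\alpha+m-z},\qquad c_\alpha=2\alpha^2-2\alpha+2t+3t^2-\frac{2t^2T}\alpha.
\end{equation}
At the node $c_\alpha+m=2\alpha(\alpha-1)$, so $c_\alpha+m$ is a unit.

\subsection{The solution}

The case $a=b=1$ was covered in the proof of Theorem~\ref{thm main}. By diagonal symmetry we may therefore assume that $\alpha\neq0$. We take the roots $x\sim t/(1-w)$ on $D_x$ and $\oly\sim w/t$ on $D_y$.

Here $u=u_{23}$ and $v=u_{31}$, and on $E$ we have
\[
\frac T{1+x}=t+t\oly+v,\qquad\frac T{1+y}=t+t\olx+u.
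\]
Put $\lambda=(\beta+t)/(T-\alpha)$ and $\nu=(\alpha+t)/(T-\beta)$, and let
\[
f(x)=t\olx-\frac{T\lambda}{1+x}+\beta\nu,\qquad h(y)=t\oly-\frac{T\nu}{1+y}+\alpha\lambda.
\]
Expand $\gamma_1f-\gamma_2h$ using the two relations above. All non-constant terms cancel, leaving
\[
\gamma_1f-\gamma_2h=L:=\beta\nu(\alpha+t)-\alpha\lambda(\beta+t)
=\frac{(\alpha-\beta)\big(\alpha\beta(1-\alpha-\beta)-t^2T\big)}{(T-\alpha)(T-\beta)}.
\]
So \eqref{eqn fe} gives $\gamma_1(LF+\kappa f)=\gamma_2(\kappa h-LH)$. Factorise $g=\gamma_1/\gamma_2=\Phi/\Psi$ with $\Psi=1$ at $w=\infty$. Then
\[
\Phi\cdot(LF+\kappa f)=\Psi\cdot(\kappa h-LH)
\]
is an entire function of $w$. By \eqref{eqn hexw} we have $h=w+h_0+O(1/w)$, where $h_0=t-T\nu+\alpha\lambda$. So this entire function is linear, with leading coefficient $\kappa$.

The curve $E$ has a point where $\gamma_1=0$, with $x\sim at$ and $y\sim t/\alpha$. Its coordinate $w_*\in\K$ tends to $\alpha$, so it lies in $D_y$, and it does not depend on $\beta$. At this point $\gamma_2\ne0$ by \eqref{eqn fe}, and hence $\kappa h-LH=0$. The linear function is therefore $\kappa(w-w_*)$. The coefficient of $1/w$ in $\Psi$ is $-\per{\log g\;dw}$. Comparing constant terms at infinity gives
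\begin{equation}\label{eqn 18}
L\,G/\kappa=h_0+w_*-\per{\log g\;dw}=h_0+w_*+\per{w\,d\log g}.
\end{equation}

Suppose first that $\alpha\ne\beta$, so that $L\neq0$. We have $N(g)=N_\alpha/N_\beta$. By \eqref{eqn Na}, $\log N(g)$ is $z$ times a unit if $\beta=0$, and $(c_\beta-c_\alpha)z$ times a unit otherwise. The coefficient of $t^3$ shows that $c_\alpha\ne c_\beta$. So $\per{w\,d\log N(g)}_0=-\per{\log N(g)\,dw}_0$ is non-zero by \eqref{eqn est}, and the period in \eqref{eqn 18} is logarithmic.

For $\alpha=\beta$ we differentiate \eqref{eqn 18} with respect to $\beta$. Since $L$ has a simple zero at $\beta=\alpha$, this gives $(\partial_\beta L)\,G/\kappa\equiv\per{dw/\gamma_2}$ with $\partial_\beta L\ne0$. Now
\[
\Alt\frac1{\gamma_2}=\partial_\beta\log N_\beta=-\frac{2z\,\partial_\beta c_\beta}{(c_\beta+m)^2-z^2},
\]
and $\partial_\beta c_\beta\neq0$. So this period is logarithmic too.

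In both cases \eqref{eqn kappa} and Lemma~\ref{lem mob}(i) finish the proof.

\section{Model 21 --- Interacting double Kreweras walks}\label{sec 21}

We keep the notation of Section~\ref{sec hex}, but now $\epsilon=1$. We have $u=(1+x)n=u_{32}$ and $v=(1+y)n=u_{31}$. So $g=\gamma_1/\gamma_2$ has $N(g)=1/(N_\alpha N_\beta)$. The following relations hold on $E$:
\begin{equation}\label{eqn 21rel}
\begin{gathered}
t(x+y)=w-n,\qquad tn(\olx+\oly)=n(1-w)-t^2,\\
\frac T{1+x}=t+ty+t\olx+n,\qquad\frac T{1+y}=t+tx+t\oly+n.
\end{gathered}
\end{equation}

By \eqref{eqn hexw}, $w$ is meromorphic on $\Sigma$. Its only poles are at $x=0$ and $y=0$, where $w\sim-t\olx$ and $w\sim-t\oly$. So $w$ has degree two on $\Sigma$, and its deck involution is the exchange $\sigma$ of $x$ and $y$. Its two critical values are roots of $q$. Hence $\Sigma$ has a coordinate $\zeta$, algebraic over $\K(w)$, with $\zeta=x+O(x^2)$ at $x=0$ and a pole at $y=0$. Put $\omega=d\zeta/\zeta$.

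Factorise $g=\Phi(x)/\Psi(y)$ and let $\mu=\Phi/\gamma_1=\Psi/\gamma_2$. Integrating \eqref{eqn fe} against $\mu\omega$ gives
\begin{equation}\label{eqn 21int}
\Phi(0)+\Psi(0)+\per{\mu n\omega}+\frac\kappa G\per{\mu\omega}=0.
\end{equation}

\begin{lem}\label{lem theta}
The one-variable function $\Theta(x)=\Phi(x)/\Psi(x)$ is algebraic over $\K(x)$.
\end{lem}

\begin{proof}
On $\cA$ we have $\Theta(x)\Theta(y)=g\cdot\sigma g$. The right-hand side is symmetric in $z_1$ and $z_2$, so it equals $R(z_3)$ for a rational function $R$ over $\K$. Therefore
\[
\Theta(x)R(x)\cdot\Theta(y)R(y)=R(z_1)R(z_2)R(z_3)\in\K(w).
\]
This identity extends $\Theta(x)R(x)$ to a meromorphic function $\varrho$ on $\Sigma$ whose zeros and poles are defined over $\K$. So $\varrho=C(t)\varrho_0$ with $\varrho_0\in\K(\zeta)$. Since $\varrho\cdot\sigma\varrho\in\K(w)$, we have $C^2\in\K$.
\end{proof}

\subsection{The cases $a=1$ and $b=1$}

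By symmetry we may take $\beta=0$. From \eqref{eqn 21rel},
\[
\gamma_1\,t\olx+\gamma_2\,h(y)=t^2,\qquad\text{where }h(y)=t\oly+\alpha+\frac{w-T-\alpha}{1+y}.
\]
By \eqref{eqn hexw}, $h$ is holomorphic on $D_y$ and $h(0)=0$. So $t\per{\mu\omega}=\per{\olx\,\Phi\omega}$. Also $\mu n=-\Psi/(1+y)$, so $\per{\mu n\omega}=-\Psi(0)$. Equation \eqref{eqn 21int} now gives $atG\equiv-\Phi'(0)/\Phi(0)$.

Taking residues and using Lemma~\ref{lem theta},
\[
\per{\log g\;dw}=t\Big(\frac{\Phi'(0)}{\Phi(0)}+\frac{\Psi'(0)}{\Psi(0)}\Big)\equiv2t\,\frac{\Phi'(0)}{\Phi(0)}.
\]
Hence
\[
2at^2G\equiv\per{w\,d\log g}\equiv-\tfrac16\per{w\,d\log N_\alpha},
\]
and $G$ is D-finite. If $\alpha=0$, then $N_\alpha=1$ and $G$ is algebraic. Otherwise $\log N_\alpha$ is $z$ times a unit, so the period is logarithmic by \eqref{eqn est}, and $G$ is transcendental.

\subsection{General $a,b$}

Now let $\alpha\beta\ne0$. Put $\ell=1+T/\alpha+T/\beta$. For a parameter $\theta$, let
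\begin{gather*}
f_\theta(x)=t\olx+\beta-\theta-\frac{T\theta}{\alpha(1+x)},\qquad h_\theta(y)=t\oly+\alpha-\theta-\frac{T\theta}{\beta(1+y)},\\
w_\theta=T+\alpha+\beta-\ell\theta,\qquad P(\theta)=\ell\theta^2-(1+4t+2\alpha+2\beta)\theta+2\alpha\beta+t^2.
\end{gather*}
Expanding with \eqref{eqn 21rel} gives
\begin{equation}\label{eqn 21id}
\gamma_1f_\theta+\gamma_2h_\theta=(\theta-n)(w_\theta-w)+P(\theta).
\end{equation}

The coefficient of $t$ in the discriminant of $P$ is $8$, so $P$ has distinct roots $\theta_1,\theta_2\in\K$. The corresponding values $w_j=w_{\theta_j}$ are distinct and satisfy
\begin{equation}\label{eqn w12}
w_1+w_2=1,\qquad w_1w_2=-\tfrac12(c_\alpha+c_\beta).
\end{equation}
Thus $m$ takes a value in $\C[t]$ at $w=w_j$. As a quadratic in $m$, $q$ has discriminant $16t(1+3t)^3$, which is not a square in $\C(t)$. So $w_j$ is not a root of $q$. It therefore has two distinct preimages on $\Sigma$, namely $x=x_j$ and $y=x_j$ for some $x_j\in\K$.

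Set $\theta=\theta_j$ in \eqref{eqn 21id}, and integrate against $\mu\omega/(w_j-w)$. The functions $f_\theta/(w_j-w)$ and $h_\theta/(w_j-w)$ equal $1$ at $x=0$ and $y=0$ respectively. Hence
\[
\theta_j\per{\mu\omega}-\per{\mu n\omega}=\Phi(0)+\Psi(0)+r_j,
\]
where $r_j$ is the contribution of the simple poles above $w_j$. By Lemma~\ref{lem theta}, and because $\Phi/\Psi=g$ on $\cA$, the values of $\Phi$ and $\Psi$ at these poles all lie in $\K^*\Phi(x_j)$. Combining with \eqref{eqn 21int}, we obtain
\begin{equation}\label{eqn rj}
(\theta_j+\kappa/G)\per{\mu\omega}=r_j\in\K\,\Phi(x_j).
\end{equation}

We check that neither factor on the left is zero.
\begin{itemize}
\item Let $t\to0$. The function $\zeta$ is univalent on the fixed disc $D_x$. By Koebe's distortion theorem, $\zeta/x\to1$ and $d\zeta/dx\to1$ uniformly for $|x|\le2\sqrt t$. On $|x|=2\sqrt t$ we have $g=b/a+O(\sqrt t)$, so \eqref{eqn prod}, applied on that circle, gives $\Phi/\Phi(0)\to1$ on $\cC$. Hence $\per{\mu\omega}\sim-a\Phi(0)$.

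\item Counting walks of length two gives $G=1+ab(a+b+1)t^2+O(t^3)$. So
\[
-\kappa/G=\alpha+\beta-1+(a+b+1)t^2+O(t^3).
\]
Put $k=\alpha(1-\alpha)+\beta(1-\beta)$. Substitution gives $P(-\kappa/G)=k/(ab\alpha\beta)+O(t)$. When $k=0$ it gives $P(-\kappa/G)=(a+b+2)t^2+O(t^3)$. In either case $-\kappa/G$ is not a root of $P$.
\end{itemize}

Let $W=(w-w_1)/(w-w_2)$ and $\Lambda=\per{\log g\;d\log W}$. By \eqref{eqn prod}, $e^\Lambda$ lies in $\K^*\,\Phi(x_1)^2/\Phi(x_2)^2$. Dividing the two equations \eqref{eqn rj}, we find
\[
\frac{\theta_1G+\kappa}{\theta_2G+\kappa}\in\K^*\,e^{\Lambda/2}.
\]
So $G=M(e^{\Lambda/2})$ for a M\"obius map $M$.

It remains to apply Lemma~\ref{lem log} to $\eta(N(g),W)$ at the node $t_0=-1/2$. By \eqref{eqn Na} and \eqref{eqn w12},
\[
N(g)=\frac{U+2z(w-w_1)(w-w_2)}{U-2z(w-w_1)(w-w_2)},\qquad U=(c_\alpha+m)(c_\beta+m)+z^2.
\]
Since $U$ is a unit, $\log N(g)$ is $z(w-w_1)(w-w_2)$ times a unit. The residue of $\eta(N(g),W)$ at $w_j$ is, up to sign, the derivative of $\log N(g)$ along $w=w_j(t)$, and this is zero. So the condition on the poles holds even if $w_j\to w_0$.

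Finally, $I=\per{\log N(g)\,d\log W}_0$ equals $(w_1-w_2)\per{z\,\tilde U\,dw}_0$ for a unit $\tilde U$. By \eqref{eqn est} it is non-zero and tends to $0$, so it is not constant. Lemma~\ref{lem mob}(ii) shows that $G$ is not D-finite.

\section{Model 23 --- Interacting Gessel walks}\label{sec 23}

Here $\epsilon=1$. With $z_1=x$ and $z_2=xy$, formulas \eqref{eqn D4} and \eqref{eqn D4norm} hold unchanged. As for Model 22, let $1/\mu=\gamma_1\gamma_2(\iota_2\gamma_1)(\iota_1\gamma_2)=\gamma_1\phi=\gamma_2\psi$. Now
\[
\phi=(\alpha-tx)\big(\beta^2-\beta+t\beta x+t(1-\beta)\olx\big),\qquad
\psi=\Big(\alpha^2-\frac\alpha{1+y}+t^2\oly\Big)\Big(\beta-\frac y{1+y}\Big).
\]
We have $p\tilde p\mu=(\alpha-t\olz_1)(\alpha-tz_2)(\beta^2-\beta+t\beta\olz_1+t(1-\beta)z_1)$, and so
\begin{equation}\label{eqn 23alt}
\Alt\mu=\pm\frac{\beta z}{p\tilde p}.
\end{equation}
Since $n=u=\alpha-\gamma_1$, equation \eqref{eqn fe} becomes
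\begin{equation}\label{eqn 23fe}
\frac{F-G}\phi+\frac H\psi+\frac{1+(a-1)G}{ab}\,\mu=0.
\end{equation}

\subsection{An integral formula}

We need an algebraic coordinate on $\Sigma$, and we use the invariant of \cite{BBMR}. Let $F_1$, $H_1$ and $G_1$ be the series $F$, $H$ and $G$ at $a=b=1$. They are algebraic, by the theorem of Bostan and Kauers \cite{BK} that $Q(x,y)$ is algebraic for unweighted Gessel walks. On $E$ we have $t(\olx+xy)=y/(1+y)$. So \eqref{eqn fe} at $a=b=1$ says that
\[
\zeta:=\olx+t\big(F_1(x)-G_1\big)=\frac y{t(1+y)}-t(1+y)H_1(y)\qquad\text{on }\cA.
\]
Thus $\zeta$ is meromorphic on $\Sigma$ with a single simple pole, and it is a coordinate.

Form the divisor of $\phi$ on the $x$-side plus the divisor of $\psi$ on the $y$-side. Its degree is the winding number of $\phi/\psi=\gamma_2/\gamma_1$ along $\cC$, which is zero. Subtracting the two points $x=0$ and $y=0$ leaves a divisor of degree $-2$. This is the divisor of a differential $\eta\in\K(\zeta)\,d\zeta$.

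On their respective sides, $\eta/\phi$ and $\eta/\psi$ are holomorphic apart from simple poles at $x=0$ and $y=0$. Scale $\eta$ so that the second residue is $1$. Integrating \eqref{eqn 23fe} against $\eta$ gives
\begin{equation}\label{eqn 23}
\frac{ab\,G}{1+(a-1)G}=\per{\mu\eta}.
\end{equation}

\subsection{Reduction to a period of $E$}

By \eqref{eqn D4}, $w$ is a meromorphic function on $\Sigma$ with a double pole at $x=0$ and a simple pole at $y=0$. Its expansions there have coefficients in $\K$, so $w\in\K(\zeta)$, and it has degree three. The cover $E\to\mathbb P^1$ given by $w$ is Galois of degree eight. Hence adjoining $\zeta$ gives a cover $\tilde E\to E$ of degree three. The contour $\cC$ lifts to $\tilde E$, since $\zeta$ is single-valued on $\cA$.

Locally, the map $w:\Sigma\to\mathbb P^1$ is one of the rational functions of $x$ or $y$ in \eqref{eqn D4}, and $E\to\mathbb P^1$ factors through each of these. So its ramification indices divide those of $E\to\mathbb P^1$ over the same values. By Abhyankar's lemma, $\tilde E\to E$ is unramified. It is therefore a Galois cover whose deck transformations are translations, and these act trivially on $H_1(\tilde E)$. Averaging over them as in \eqref{eqn avg} gives
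\[
\per{\mu\eta}\equiv\tfrac13\per{\mu\Tr\eta},
\]
where $\Tr$ is the trace from $\K(\zeta)$ to $\K(w)$.

The poles of $\eta$ lie at $x=0$ and $y=0$ and are at most double. So the only pole of $\Tr\eta$ is at $w=\infty$, and it is at most double. This means that $\Tr\eta=\lambda\,dw$ with $\lambda\in\K$. Combining \eqref{eqn avg}, \eqref{eqn 23alt} and \eqref{eqn 23},
\[
\frac{ab\,G}{1+(a-1)G}\equiv\pm\frac{\lambda\beta}{24}\per{\frac{z\,dw}{p\tilde p}}.
\]
If $b=1$, the right-hand side vanishes and $G$ is algebraic.

If $b\neq1$, then $\psi$ has a pole at $y=0$, so $\eta$ has a double pole there. The point $x=0$ is ramified, so it contributes at most a simple pole to the trace. Hence $\lambda\ne0$. The period on the right is logarithmic, by the argument at $t_0=0$ used for Model 22. By Lemma~\ref{lem mob}(i), $G$ is transcendental, and it is D-finite exactly when $a=1$. This completes the proof of Theorem~\ref{thm main}.

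\section{Discussion}\label{sec disc}

Boundary weights destroy D-finiteness in two different ways. In Models 1, 4, 17, 18, 22 and 23 the walks are still governed by a single period, and D-finiteness fails only because that period appears in a denominator. In Models 5--16 with $b\neq1$, and in Model 21 with $a,b\ne1$, the solution compares the factors $\Phi$ and $\Psi$ at two different points. This produces an exponential. The non-rational coefficient that obstructed the kernel method for Models 5--16 in \cite{BOR} reflects the fact that $N(\gamma_2)\neq1$.

Table~\ref{tab main} shows that the only exceptional weights lie on the lines $a=1$ and $b=1$. This contrasts with the genus zero models, where Bonnet \cite{Bonnet} found algebraic series $Q(x,y)$ for certain step sets when $a+b=ab$ or $a=b=2$.

We have considered only walks that return to the origin. The Kreweras model shows that other endpoints can behave differently \cite{BOX,BKV}, so the classification of $Q(1,1)$ is a separate problem. The gluing and factorisation of Section~\ref{sec glue} for $\epsilon=1$ do not use the finiteness of the group, which suggests the following question.

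\begin{quest}
For which models of genus one with an infinite group, and for which weights $(a,b)\neq(1,1)$, is $G(t;a,b)$ D-algebraic?
\end{quest}

\end{document}
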